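\documentclass[reqno,oneside,12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[unicode]{hyperref}
\numberwithin{equation}{section}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ep}{\varepsilon}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\oV}{\overline{V}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
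\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Necklace Lie algebras of wild quivers]{Isomorphism problem for necklace Lie algebras of wild quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
    Let $Q$ be a connected wild quiver without loops whose Cartan matrix is invertible. We prove that the necklace Lie algebra of the deformed preprojective algebra $\Pi^{\lambda}(Q)$ depends only on whether the norm of $\lambda$ vanishes. Hence the Lie algebra of outer derivations does not determine $\Pi^{\lambda}(Q)$ up to Morita equivalence, and does not even detect the existence of finite-dimensional modules. Degenerate Cartan matrices are also treated.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
\subsection{Motivation}
In commutative geometry, a space is usually determined by its infinitesimal symmetries. This was shown for smooth manifolds by Shanks--Pursell \cite{sp54} and for normal affine varieties by Siebert \cite{siebert96}; for Hamiltonian vector fields, see \cite{ag90}. The basic non-commutative symplectic varieties are the \emph{deformed preprojective algebras} $\Pi^{\lambda}$, and their Hamiltonian vector fields form the \emph{necklace Lie algebras} $L^{\lambda}$. By Ginzburg \cite{ginzburg01} and Bocklandt--Le Bruyn \cite{bl02}, $L^{\lambda}$ acts transitively on every moduli space of finite-dimensional simple $\Pi^{\lambda}$-modules. This leads to the following problem.
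\begin{quote}
    Does $L^{\lambda}$ determine $\Pi^{\lambda}$ up to Morita equivalence? How much of $\lambda$ does it remember?
\end{quote}
We have seen neither a statement of this problem nor an answer to it in print. We show that, for wild quivers, $L^{\lambda}$ remembers almost nothing.

\subsection{Paths and necklaces}
Throughout, $Q$ is a finite connected quiver without loops, with vertex set $I$. Its double $\oQ$ has a reverse arrow $a^{\ast}$ for each $a\in Q$. We put $a^{\ast\ast}\coloneqq a$, $\ep(a)\coloneqq 1$ and $\ep(a^{\ast})\coloneqq -1$. Let $P$ be the complex path algebra of $\oQ$, graded by length, and let $R=\bigoplus_{i}\bbC e_{i}$ be its degree $0$ part. Paths are composed from left to right, so that $a=e_{s(a)}ae_{t(a)}$. The space
\[\cN\coloneqq P/([P,P]+R)\]
has the cyclic paths of positive length as a basis. We write $|w|$ for the class of $w\in P$.

For $a\in\oQ$, the cyclic derivative $\partial_{a}\colon\cN\to e_{t(a)}Pe_{s(a)}$ is given by
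\[\partial_{a}|a_{1}\cdots a_{n}|\coloneqq\sum_{k:\,a_{k}=a}a_{k+1}\cdots a_{n}a_{1}\cdots a_{k-1}.\]
Each $f\in\cN$ defines an $R$-linear derivation $\theta_{f}$ of $P$ by $\theta_{f}(a^{\ast})\coloneqq\ep(a)\partial_{a}f$ for $a\in\oQ$. We also put
\[\rho\coloneqq\sum_{a\in\oQ}\ep(a)aa^{\ast},\qquad\rho_{i}\coloneqq e_{i}\rho.\]

\begin{theorem}[\cite{kontsevich93}, \cite{ginzburg01}, \cite{bl02}]
    The formula $\{f,|w|\}\coloneqq|\theta_{f}(w)|$ defines a Lie bracket of degree $-2$ on $\cN$. We have $[\theta_{f},\theta_{g}]=\theta_{\{f,g\}}$ and $\theta_{f}(\rho)=0$.
\end{theorem}

\subsection{Deformed preprojective algebras}
Let $n_{ij}$ be the number of arrows of $\oQ$ from $i$ to $j$. The Cartan matrix $C\coloneqq(2\delta_{ij}-n_{ij})$ defines a symmetric form $(\,,)$ on $V\coloneqq\bigoplus_{i}\bbC\alpha_{i}$, whose radical is denoted by $\rad$. We call $Q$ \emph{wild} if $C$ is not positive semidefinite, that is, if $Q$ is neither Dynkin nor extended Dynkin.

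We identify $\lambda\in V^{\ast}$ with $\sum_{i}\lambda_{i}e_{i}\in R$, where $\lambda_{i}\coloneqq\lambda(\alpha_{i})$. If $\lambda|_{\rad}=0$, then $\lambda=(\kappa,-)$ for some $\kappa\in V$, and the \emph{norm} $q(\lambda)\coloneqq(\kappa,\kappa)$ does not depend on the choice of $\kappa$. For invertible $C$, it is $\sum_{i,j}(C^{-1})_{ij}\lambda_{i}\lambda_{j}$.

\begin{definition}
    For $\lambda\in V^{\ast}$, we put
    \[K^{\lambda}\coloneqq P(\rho-\lambda)P,\quad\Pi^{\lambda}\coloneqq P/K^{\lambda},\quad J^{\lambda}\coloneqq|K^{\lambda}|,\quad L^{\lambda}\coloneqq\cN/J^{\lambda}.\]
\end{definition}

The algebra $\Pi^{\lambda}$ is due to Crawley-Boevey--Holland \cite{ch98}. Every $\theta_{f}$ preserves $K^{\lambda}$, so $J^{\lambda}$ is a Lie ideal. Thus $L^{\lambda}=\Pi^{\lambda}/([\Pi^{\lambda},\Pi^{\lambda}]+R)$ is a Lie algebra, filtered by length.

\subsection{Known isomorphisms and the main theorem}
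The Weyl group $W$ acts on $V^{\ast}$ by $s_{i}\lambda\coloneqq\lambda-\lambda_{i}(\alpha_{i},-)$. The reflection functors of \cite{ch98} show that the Morita class of $\Pi^{\lambda}$ is constant on $W$-orbits, and rescaling the arrows gives $\Pi^{\lambda}\simeq\Pi^{t\lambda}$ for $t\neq 0$. These identifications leave $\#I-1$ continuous parameters. The graded case $\lambda=0$ was studied in detail by Crawley-Boevey--Etingof--Ginzburg \cite{ceg07}, Etingof--Ginzburg \cite{eg07} and Schedler \cite{schedler16}.

Our result is that, for the Lie algebras $L^{\lambda}$, the discrete group $W$ can be replaced by the whole orthogonal group.

\begin{theorem}[$=$ Theorem \ref{thm:main_body}]\label{thm:main}
    Let $Q$ be wild. Assume that $\lambda,\mu\in V^{\ast}$ satisfy one of the following.
    \begin{enumerate}
        \item $\lambda|_{\rad}=\mu|_{\rad}=0$ and $q(\lambda)=q(\mu)$.
        \item $\lambda|_{\rad}=\mu|_{\rad}\neq 0$.
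    \end{enumerate}
    Then $L^{\lambda}\simeq L^{\mu}$ as filtered Lie algebras. If $C$ is invertible, then all $L^{\lambda}$ with $q(\lambda)\neq 0$ are isomorphic to each other, and all $L^{\lambda}$ with $q(\lambda)=0$ are isomorphic to the graded Lie algebra $L^{0}$.
\end{theorem}

\begin{remark}
    For invertible $C$, at most two isomorphism classes remain. We do not decide whether these two are distinct.
\end{remark}

\subsection{Ingredients and applications}
The paper has three parts. In the first, we check that the ideals $J^{\lambda}$ form a flat family. In the second, we realize each reflection by a unipotent automorphism of $\cN$. Orbits of unipotent groups on affine varieties are closed, so we can pass from a $W$-orbit to its Zariski closure. This proves Theorem \ref{thm:main}. The third part concerns the Lie algebra $\HH^{1}(\Pi^{\lambda})$ of outer derivations, which we identify with $L^{\lambda}$ for $\lambda\neq 0$. It gives a negative answer to the first question above.

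\begin{theorem}[$=$ Theorem \ref{thm:morita_body}]\label{thm:morita}
    Let $Q$ be wild with invertible Cartan matrix. The algebras $\Pi^{\lambda}$ with $q(\lambda)\neq 0$ all have isomorphic Lie algebras $\HH^{1}(\Pi^{\lambda})$. They fall into infinitely many Morita classes, and some of them have no non-zero finite-dimensional module.
\end{theorem}

\part{Flatness of the necklace ideals}
\section{Some facts on preprojective algebras}
\subsection{Notations}
From now on $Q$ is wild. We use the following conventions.
\begin{itemize}
    \item $K\coloneqq K^{0}$ and $\Pi\coloneqq\Pi^{0}$. Tensor products are taken over $R$.
    \item $P^{\circ}\coloneqq\bigoplus_{i}e_{i}Pe_{i}$. Thus $J^{\lambda}=\{|(\rho-\lambda)w| : w\in P^{\circ}\}$.
    \item The \emph{leading term} of a non-zero element is its homogeneous component of highest degree. For a subspace $U$, we denote by $\gr U$ the span of the leading terms of its elements.
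    \item $F_{n}\subseteq\cN$ is the span of the cyclic paths of length at most $n$, and $J^{\lambda}_{n}\coloneqq J^{\lambda}\cap F_{n}$.
\end{itemize}
We need two known results on $\Pi$.

\begin{theorem}[{\cite{ee07}, \cite[\S 8]{ceg07}}]\label{thm:known}
    \begin{enumerate}
        \item The matrix Hilbert series $h(t)\coloneqq\bigl(\sum_{d}\dim(e_{i}\Pi_{d}e_{j})t^{d}\bigr)_{i,j}$ equals $(1-At+t^{2})^{-1}$, where $A\coloneqq(n_{ij})$.
        \item The center of $\Pi$ is $\bbC$.
    \end{enumerate}
\end{theorem}

\subsection{Powers of the defining ideal}
The next lemma expresses that $\Pi$ is a non-commutative complete intersection \cite{eg07}.

\begin{lemma}\label{lem:powers}
    \begin{enumerate}
        \item We have $K^{n}/K^{n+1}\simeq\Pi^{\otimes(n+1)}$ as $\Pi$-bimodules.
        \item For every $\lambda$, the natural map $\Pi\to\gr\Pi^{\lambda}$ is an isomorphism.
    \end{enumerate}
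\end{lemma}
\begin{proof}
    Choose a graded $R$-subbimodule $B\subseteq P$ complementary to $K$. The map
    \begin{equation}\label{eq:basis}
        \bigoplus_{m\ge 0}B^{\otimes(m+1)}\to P;\quad b_{0}\otimes\cdots\otimes b_{m}\mapsto b_{0}\rho b_{1}\cdots\rho b_{m}
    \end{equation}
    is surjective, by $P=B+P\rho P$ and induction on the degree. If each $\rho$ is given degree $2$, the source has the Hilbert series $h(1-t^{2}h)^{-1}=(1-At)^{-1}$, which is that of $P$. Hence \eqref{eq:basis} is bijective. The ideal $K^{n}$ is the image of the summands with $m\ge n$, which gives (1).

    Replacing $\rho$ by $\rho-\lambda$ in \eqref{eq:basis} does not change leading terms, so we again obtain an isomorphism of filtered spaces. The image of the summands with $m\ge 1$ is now $K^{\lambda}$. Therefore $\gr K^{\lambda}=K$, which is (2).
\end{proof}

\begin{lemma}\label{lem:central}
    Let $n\ge 0$. If a homogeneous element $w\in K^{n}/K^{n+1}$ of positive degree commutes with $R$ and with all arrows, then $w=0$.
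\end{lemma}
\begin{proof}
    The case $n=0$ is Theorem \ref{thm:known} (2). Let $n\ge 1$, and let $E$ be the span of the arrows. The presentation of $\Pi$ gives an exact sequence
    \[\Pi\longrightarrow E\otimes\Pi\longrightarrow\Pi\longrightarrow R\longrightarrow 0,\]
    whose first map is $p\mapsto\sum_{a}\ep(a)a\otimes a^{\ast}p$. By Theorem \ref{thm:known} (1), this map is injective. So no non-zero element of $\Pi$ is annihilated on the left by all arrows. The same holds in $\Pi^{\otimes(n+1)}$, which is a direct sum of left modules $\Pi e_{i}$.

    Suppose $w\neq 0$. View it in $\Pi^{\otimes(n+1)}$, and let $w'$ be its component of highest degree in the first tensor factor. Right multiplication does not change that degree. Hence $aw=wa$ forces $aw'=0$ for every arrow $a$, a contradiction.
\end{proof}

\section{Relations among necklace relations}
The results of this section can also be read off from the cyclic homology of $\Pi$ computed in \cite{eg07}. We give a direct proof. Put
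\[\cT\coloneqq\operatorname{span}\{u\rho v-v\rho u : u\in e_{i}Pe_{j},\ v\in e_{j}Pe_{i},\ i,j\in I\}\subseteq P^{\circ}.\]
Clearly $|\rho w|=0$ for $w\in\cT$.

\begin{lemma}\label{lem:syzygy}
    Let $w\in P^{\circ}$ be homogeneous of positive degree. If $|\rho w|=0$, then $w\in\cT$.
\end{lemma}
\begin{proof}
    Since $K^{n}$ lies in degrees $\ge 2n$, it suffices to prove $w\in\cT+K^{n}$ for all $n$. We argue by induction, the case $n=0$ being trivial. After subtracting an element of $\cT$, we may write $w$ as a linear combination of products $u_{0}\rho u_{1}\cdots\rho u_{n}$ in which $u_{0}\cdots u_{n}$ is a closed path. Modulo $\cT$, such a product is congruent to each of its rotations
    \[u_{j}\rho u_{j+1}\cdots\rho u_{j-1}\qquad(j\in\bbZ/(n+1)).\]
    Let $w'$ be the result of replacing each product by the average of its rotations. Then $w\equiv w'$ modulo $\cT$.

    Now apply $\partial_{a}$ to $|\rho w|=0$. The terms in which $\partial_{a}$ acts on some $u_{j}$ lie in $K^{n+1}$. Collecting the terms in which it acts on one of the $n+1$ factors $\rho$, we obtain
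    \[(n+1)\ep(a)(a^{\ast}w'-w'a^{\ast})\in K^{n+1}.\]
    As $a$ is arbitrary, Lemma \ref{lem:central} gives $w'\in K^{n+1}$.
\end{proof}

\begin{proposition}\label{prop:flat}
    We have $\gr J^{\lambda}=J^{0}$ for every $\lambda\in V^{\ast}$.
\end{proposition}
\begin{proof}
    A non-zero $|\rho w|$ with $w$ homogeneous is the leading term of $|(\rho-\lambda)w|$. This gives one inclusion.

    Conversely, let $f=|(\rho-\lambda)w|\neq 0$, where $w\in P^{\circ}$ is chosen of the least possible degree $d$. If $d=0$, then $f=|\rho w|\in J^{0}$, since $R$ vanishes in $\cN$. Let $d>0$, and let $w_{d}$ be the leading term of $w$. If $|\rho w_{d}|=0$, Lemma \ref{lem:syzygy} gives $w_{d}=\sum(u\rho v-v\rho u)$ with all terms of degree $d$. Subtracting
    \[\sum\bigl(u(\rho-\lambda)v-v(\rho-\lambda)u\bigr)\]
    from $w$ lowers its degree and does not change $f$, contrary to the choice of $w$. Hence the leading term of $f$ is $|\rho w_{d}|\in J^{0}$.
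\end{proof}

\begin{definition}
    We denote by $Y_{n}$ the set of all subspaces $U\subseteq F_{n}$ with $\gr U=J^{0}_{n}$.
\end{definition}

\begin{corollary}\label{cor:affine}
    The set $Y_{n}$ is a locally closed subvariety of a Grassmannian of $F_{n}$, isomorphic to an affine space. The map $\lambda\mapsto J^{\lambda}_{n}$ is a morphism $V^{\ast}\to Y_{n}$.
\end{corollary}
\begin{proof}
    Choose a graded complement $F_{n}'$ of $J^{0}_{n}$ in $F_{n}$. The elements of $Y_{n}$ are exactly the graphs of the linear maps $J^{0}_{n}\to F_{n}'$ that strictly lower the degree. So $Y_{n}$ is a linear subspace of the affine chart $\Hom(J^{0}_{n},F_{n}')$.

    Next, take homogeneous $w_{1},\ldots,w_{m}\in P^{\circ}$ such that the $|\rho w_{k}|$ form a basis of $J^{0}_{n}$. By Proposition \ref{prop:flat}, the $|(\rho-\lambda)w_{k}|$ form a basis of $J^{\lambda}_{n}$ for every $\lambda$. They depend polynomially on $\lambda$.
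\end{proof}

\part{Reflections and closed orbits}
\section{Reflections as translations}
\subsection{Removing a vertex}
Fix $i\in I$ and put $e\coloneqq 1-e_{i}$. For arrows $a,b\in\oQ$ starting at $i$, we define
\[x_{ab}\coloneqq\ep(a)a^{\ast}b\in e_{t(a)}Pe_{t(b)},\]
and form the square matrix $X\coloneqq(x_{ab})$. Since $Q$ has no loops, $P'\coloneqq ePe$ is the path algebra of a quiver with vertex set $I\setminus\{i\}$. Its arrows are the $x_{ab}$ and the arrows of $\oQ$ not incident to $i$. Every cyclic path of positive length in $\oQ$ can be rewritten uniquely in these arrows, so that
\[\cN=P'/([P',P']+eR).\]

\begin{definition}
    For $c\in\bbC$, let $\tau_{i,c}$ be the automorphism of $P'$ given by
    \[x_{ab}\mapsto x_{ab}+c\,\delta_{ab}e_{t(a)}\]
    and fixing the vertices and the other arrows. We abbreviate this to $X\mapsto X+c$. The induced linear automorphism of $\cN$ is denoted by the same symbol.
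\end{definition}

\begin{remark}
    For $c=\lambda_{i}$, this substitution describes the reflection functor of \cite{ch98} on paths; compare Lusztig \cite{lusztig00}. At the center of a star-shaped quiver it is the additive middle convolution of Dettweiler--Reiter \cite{dr00}. Its derivative in $c$ contracts one pair of adjacent letters. That operator is a component of Schedler's necklace cobracket \cite{schedler05}, and it is the quiver analogue of the divergence in Kashiwara--Vergne theory \cite{akkn18}.
\end{remark}

\begin{lemma}\label{lem:lie}
    The map $\tau_{i,c}$ is a Lie algebra automorphism of $\cN$, and we have $(\tau_{i,c}-1)F_{n}\subseteq F_{n-2}$ for every $n$.
\end{lemma}
\begin{proof}
    The second assertion holds because $x_{ab}$ has length $2$. For the first, write $X=yz$, where $y$ is the column $(\ep(a)a^{\ast})_{a}$ and $z$ is the row $(b)_{b}$. For $f\in\cN$, let $M_{f}$ be the matrix whose $(b,a)$-entry is the cyclic derivative of $f$ with respect to the arrow $x_{ab}$ of $P'$. The chain rule gives
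    \[\partial_{b}f=(M_{f}y)_{b},\qquad\partial_{a^{\ast}}f=\ep(a)(zM_{f})_{a}.\]
    Hence $\theta_{f}(y)=M_{f}y$ and $\theta_{f}(z)=-zM_{f}$. So the restriction of $\theta_{f}$ to $P'$ is determined by
    \[\theta_{f}(X)=M_{f}X-XM_{f},\qquad\theta_{f}(d^{\ast})=\ep(d)\partial_{d}f,\]
    where $d$ runs over the arrows not incident to $i$.

    Being a translation, $\tau\coloneqq\tau_{i,c}$ commutes with all cyclic derivatives of $P'$. Moreover, the commutator with $X+c$ equals the commutator with $X$. Therefore $\tau\theta_{f}=\theta_{\tau f}\tau$ holds on the generators of $P'$, and hence on all of $P'$. This gives $\tau\{f,g\}=\{\tau f,\tau g\}$.
\end{proof}

\subsection{Transport of the ideals}
\begin{lemma}\label{lem:reflection}
    We have $\tau_{i,\lambda_{i}}(J^{\lambda})=J^{s_{i}\lambda}$.
\end{lemma}
\begin{proof}
    We first check that $J^{\lambda}=|eK^{\lambda}e|$. Consider $|(\rho-\lambda)w|$ for a closed path $w$. Unless $w=e_{i}$, the path visits a vertex other than $i$, and we may rotate the product so that it starts there. For $w=e_{i}$, the identity $|\rho|=0$ gives
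    \[|\rho_{i}-\lambda_{i}e_{i}|=-\sum_{j\neq i}|\rho_{j}-\lambda_{j}e_{j}|\in|eK^{\lambda}e|.\]

    The ideal $eK^{\lambda}e$ of $P'$ is generated by the elements
    \[\ep(a)a^{\ast}(\rho_{i}-\lambda_{i}e_{i})b=\bigl(X(X-\lambda_{i})\bigr)_{ab}\]
    and $\rho_{j}-\lambda_{j}e_{j}$ for $j\neq i$. Here $\rho_{j}$ is the sum of $-\sum_{t(a)=j}x_{aa}$ and of terms not involving $X$. Thus $\tau_{i,\lambda_{i}}$ sends these generators to
    \[\bigl(X(X+\lambda_{i})\bigr)_{ab}\quad\text{and}\quad\rho_{j}-(\lambda_{j}+n_{ij}\lambda_{i})e_{j}.\]
    Since $(s_{i}\lambda)_{i}=-\lambda_{i}$ and $(s_{i}\lambda)_{j}=\lambda_{j}+n_{ij}\lambda_{i}$, these are the generators of $eK^{s_{i}\lambda}e$.
\end{proof}

\section{Zariski closures of Weyl group orbits}
The group $W$ acts on the non-degenerate quadratic space $\oV\coloneqq V/\rad$. We keep the notation $\alpha_{i}$ for the image of $\alpha_{i}$. Density theorems of the following kind are known; see Benoist--de la Harpe \cite{bh04}. We include a proof that allows arbitrary multiple edges.

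\begin{lemma}\label{lem:dense}
    The $W$-module $\oV$ is irreducible, and the image of $W$ is Zariski dense in $\mathrm{O}(\oV)$.
\end{lemma}
\begin{proof}
    A non-zero $W$-stable subspace is not orthogonal to every $\alpha_{i}$. Hence it contains some $\alpha_{i}$, and then all of them, because $Q$ is connected. This proves irreducibility.

    Let $\cG$ be the Zariski closure of the image of $W$, and let $\fg$ be its Lie algebra. If $\cG$ were finite, it would preserve a positive definite form on the real span of the $\alpha_{i}$. By Schur's lemma, $(\,,)$ would be a positive multiple of this form, which contradicts wildness. So $\fg\neq 0$. By Clifford's theorem, $\oV$ is a semisimple $\fg$-module. Its $\fg$-invariants form a proper $W$-stable subspace and therefore vanish. Consequently no quotient of the $\fg$-module $\oV$ has a non-zero invariant.

    For $\alpha=\alpha_{i}$, put $A_{\alpha}\coloneqq\fg\alpha\subseteq\alpha^{\perp}$ and $U_{\alpha}\coloneqq\bbC\alpha\oplus A_{\alpha}$. We write $\alpha\wedge u$ for the operator $v\mapsto(\alpha,v)u-(u,v)\alpha$. Decompose $\fg=\fg^{+}\oplus\fg^{-}$ into eigenspaces for conjugation by $s_{i}$. Then $\fg^{+}\alpha=0$, and every $\xi\in\fg^{-}$ equals $\frac{1}{2}\alpha\wedge\xi\alpha$. Hence
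    \[\fg^{-}=\alpha\wedge A_{\alpha},\qquad\fg^{+}A_{\alpha}=[\fg^{+},\fg]\alpha\subseteq A_{\alpha}.\]
    In particular, $U_{\alpha}$ is $\fg$-stable.

    Let $\beta=\alpha_{j}$ with $j$ adjacent to $i$. As $(\alpha,\beta)\neq 0$, the map $u\mapsto(\alpha\wedge u)\beta$ is an injection $A_{\alpha}\to A_{\beta}\cap U_{\alpha}$. By symmetry, $\dim A_{\alpha}=\dim A_{\beta}$, and so $A_{\beta}\subseteq U_{\alpha}$. Thus $\beta$ is $\fg$-invariant in $\oV/U_{\alpha}$, which forces $\beta\in U_{\alpha}$ and $U_{\beta}=U_{\alpha}$. By connectedness, $U_{\alpha_{i}}=\oV$ for every $i$. Therefore $\fg$ contains all $\alpha_{i}\wedge\oV$ and equals $\mathfrak{so}(\oV)$. Since $\cG$ contains a reflection, $\cG=\mathrm{O}(\oV)$.
\end{proof}

\begin{proposition}\label{prop:closure}
    Let $\lambda\neq 0$. The Zariski closure of $W\lambda$ is
    \[\overline{W\lambda}=\begin{cases}
        \{\mu : \mu|_{\rad}=0,\ q(\mu)=q(\lambda)\} & \text{if }\lambda|_{\rad}=0,\\
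        \{\mu : \mu|_{\rad}=\lambda|_{\rad}\} & \text{otherwise.}
    \end{cases}\]
\end{proposition}
\begin{proof}
    In the first case, $\lambda$ lies in $\oV{}^{\ast}$. By Witt's theorem, $\mathrm{O}(\oV)$ is transitive on the non-zero vectors of norm $q(\lambda)$. When this norm is zero, they have $0$ in their closure. The assertion then follows from Lemma \ref{lem:dense}.

    In the second case, $W$ acts on the affine space $\lambda+\oV{}^{\ast}$. It has no fixed point there, because a $W$-fixed $\mu$ satisfies $\mu_{i}=0$ for all $i$. Let $\cG'$ be the Zariski closure of the image of $W$ in the affine group of this space. It maps onto $\mathrm{O}(\oV)$. The kernel is a $W$-stable subspace of translations, hence either $0$ or $\oV{}^{\ast}$. If it were $0$, then $\cG'$ would be reductive and would have a fixed point. So $\cG'$ contains all translations, and $W\lambda$ is dense in $\lambda+\oV{}^{\ast}$.
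\end{proof}

\section{Proof of Theorem \ref{thm:main}}
Let $\Gamma$ be the group of automorphisms of $\cN$ generated by all $\tau_{i,c}$, and let $G_{n}$ be the Zariski closure of its image in $\mathrm{GL}(F_{n})$. By Lemma \ref{lem:lie}, the group $G_{n}$ preserves each $F_{m}$ with $m\le n$ and acts trivially on $F_{m}/F_{m-1}$. So it is unipotent, and it acts algebraically on $Y_{n}$.

Restriction gives homomorphisms $G_{n+1}\to G_{n}$, and $G\coloneqq\varprojlim G_{n}$ acts on $\cN$. This action preserves the bracket. Indeed, for $f,f'\in F_{n}$, the condition $g\{f,f'\}=\{gf,gf'\}$ is closed in $G_{2n}$ and holds on $\Gamma$.

\begin{theorem}[{Kostant--Rosenlicht; see \cite[Proposition 4.10]{borel91}}]\label{thm:kr}
    Every orbit of a unipotent algebraic group acting on an affine variety is closed.
\end{theorem}

\begin{proposition}\label{prop:transport}
    If $\mu\in\overline{W\lambda}$, then $g(J^{\lambda})=J^{\mu}$ for some $g\in G$.
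\end{proposition}
\begin{proof}
    Fix $n$. By Corollary \ref{cor:affine} and Theorem \ref{thm:kr}, the set
    \[\{\nu\in V^{\ast} : J^{\nu}_{n}\in G_{n}\cdot J^{\lambda}_{n}\}\]
    is Zariski closed. It contains $W\lambda$ by Lemma \ref{lem:reflection}, and therefore it contains $\mu$. Hence
    \[T_{n}\coloneqq\{g\in G_{n} : g(J^{\lambda}_{n})=J^{\mu}_{n}\}\]
    is non-empty. It is a coset of the stabilizer of $J^{\lambda}_{n}$.

    For $m\ge n$, restriction maps $T_{m}$ into $T_{n}$. The image is a coset of the image of an algebraic group, so it is closed. These images decrease as $m$ grows, and hence stabilize to a non-empty set $T_{n}'$. The maps $T_{n+1}'\to T_{n}'$ are surjective. We can therefore choose a compatible sequence $g_{n}\in T_{n}'$, and $g=(g_{n})_{n}$ has the required property.
\end{proof}

\begin{theorem}[$=$ Theorem \ref{thm:main}]\label{thm:main_body}
    Under condition (1) or (2) of Theorem \ref{thm:main}, we have $L^{\lambda}\simeq L^{\mu}$ as filtered Lie algebras. If $C$ is invertible, the isomorphism class of $L^{\lambda}$ depends only on whether $q(\lambda)$ vanishes.
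\end{theorem}
\begin{proof}
    If $\lambda=\mu=0$, there is nothing to prove. Otherwise we may assume $\lambda\neq 0$ by symmetry. Then $\mu\in\overline{W\lambda}$ by Proposition \ref{prop:closure}, and the automorphism $g$ of Proposition \ref{prop:transport} induces the desired isomorphism.

    For $t\in\bbC^{\times}$, multiplication by $t^{n-2}$ in degree $n$ is a Lie algebra automorphism of $\cN$. It maps $J^{\lambda}$ to $J^{\lambda/t^{2}}$. Since $q(\lambda/t^{2})=q(\lambda)/t^{4}$, the second assertion follows from the first.
\end{proof}

\begin{example}
    Let $Q$ be star-shaped with legs of lengths $m_{1}-1,\ldots,m_{r}-1$, and assume
    \[\chi\coloneqq 2-\sum_{k=1}^{r}\Bigl(1-\frac{1}{m_{k}}\Bigr)<0.\]
    Then $Q$ is wild and $C$ is invertible. As in \cite{cb03}, Fuchsian systems whose $k$-th residue has eigenvalues $\xi_{k,1},\ldots,\xi_{k,m_{k}}$ correspond to the parameters $\lambda_{0}=-\sum_{k}\xi_{k,1}$ and $\lambda_{k,j}=\xi_{k,j}-\xi_{k,j+1}$. Let $\overline{\xi}_{k}$ be the mean of the $\xi_{k,j}$. The vector $\alpha_{0}+\sum_{k,j}(1-j/m_{k})\alpha_{k,j}$ is orthogonal to the legs and has norm $\chi$. This gives
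    \[q(\lambda)=\sum_{k,j}(\xi_{k,j}-\overline{\xi}_{k})^{2}+\frac{1}{\chi}\Bigl(\sum_{k}\overline{\xi}_{k}\Bigr)^{2}.\]
    So $L^{\lambda}$ depends on the eigenvalues only through the vanishing of this one number.
\end{example}

\part{Outer derivations}
\section{Hamiltonian derivations}
Since $R$ is separable, $\HH^{1}(\Pi^{\lambda})$ is the quotient of the $R$-linear derivations of $\Pi^{\lambda}$ by those of the form $[-,p]$ with $p\in P^{\circ}$. The computation in the proof of Lemma \ref{lem:syzygy}, for $n=0$, shows that
\begin{equation}\label{eq:inner}
    \theta_{|(\rho-\lambda)p|}=[-,p]\quad\text{on }\Pi^{\lambda}.
\end{equation}
Thus $f\mapsto\theta_{f}$ induces a Lie algebra homomorphism $L^{\lambda}\to\HH^{1}(\Pi^{\lambda})$. For $\lambda=0$ it was studied in \cite[\S 8]{ceg07}; the next lemma recovers what we need from there. We denote by $\Eu$ the derivation of $\Pi$ fixing every arrow.

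\begin{lemma}\label{lem:graded}
    \begin{enumerate}
        \item Let $D$ be an $R$-linear derivation of $\Pi$ of degree $d\ge 0$. Then $D=\theta_{f}+c\,\Eu$, where $f\in\cN$ has degree $d+2$, $c\in\bbC$, and $c=0$ if $d>0$.
        \item If $f\in\cN$ is homogeneous and $\theta_{f}$ is inner on $\Pi$, then $f\in J^{0}$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    (1) Choose homogeneous lifts $p_{a}\in e_{t(a)}Pe_{s(a)}$ of $\ep(a)D(a^{\ast})$. The equation $D(\rho)=0$ says that $z\coloneqq\sum_{a}[a,p_{a}]$ lies in $K$. We reduce to the case $z=0$.

    If $d=0$, then $z=\sum_{i}c_{i}\rho_{i}$. We have $0=|z|=\sum_{a\in Q}(c_{s(a)}-c_{t(a)})|aa^{\ast}|$, so all $c_{i}$ are equal. Subtracting a multiple of $\Eu$ from $D$ makes $z=0$.

    Let $d>0$. Write $z=\sum u\rho v$, where each $uv$ is a multiple of a closed path, and put $w\coloneqq\sum vu$. Then $|\rho w|=|z|=0$, so $w=\sum(u'\rho v'-v'\rho u')$ by Lemma \ref{lem:syzygy}. Hence
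    \[z=\sum[u,\rho v]+\sum[\rho u',\rho v'].\]
    Using the identity $[y_{1}y_{2},k]=[y_{1},y_{2}k]+[y_{2},ky_{1}]$ repeatedly, we obtain $z=\sum_{a}[a,k_{a}]$ with $k_{a}\in e_{t(a)}Ke_{s(a)}$. Replacing $p_{a}$ by $p_{a}-k_{a}$ makes $z=0$.

    Now $z=0$ means that $\sum_{a}ap_{a}$ is invariant under cyclic rotation of paths. So $f\coloneqq\frac{1}{d+2}\sum_{a}|ap_{a}|$ satisfies $\partial_{a}f=p_{a}$, and $D=\theta_{f}$.

    (2) By \eqref{eq:inner}, we may change $f$ by a homogeneous element of $J^{0}$ so that $\theta_{f}=0$ on $\Pi$. Then every $\partial_{a}f$ lies in $K$, and $(\deg f)f=\sum_{a}|a\,\partial_{a}f|\in J^{0}$.
\end{proof}

\begin{proposition}\label{prop:hh}
    For $\lambda\neq 0$, the map $L^{\lambda}\to\HH^{1}(\Pi^{\lambda})$ is an isomorphism.
\end{proposition}
\begin{proof}
    We identify $\gr\Pi^{\lambda}$ with $\Pi$ by Lemma \ref{lem:powers}. Let $D$ be an $R$-linear derivation of $\Pi^{\lambda}$ that raises the filtration by at most $d\ge 0$. It induces a derivation of $\Pi$ of degree $d$. By Lemma \ref{lem:graded} (1) and descending induction on $d$, we may subtract some $\theta_{f}$ so that $D(a)\equiv ca$ modulo $R$ for all arrows $a$. As there are no loops, $D(a)=ca$. Applying $D$ to $\rho=\lambda$ gives $2c\lambda=0$, so $c=0$. This proves surjectivity.

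    Suppose that $f\notin J^{\lambda}$ and that $\theta_{f}=[-,p]$ for some $p\in\Pi^{\lambda}$. We may take $f$ of the least degree $n\ge 2$ in its class modulo $J^{\lambda}$. The derivation $\theta_{f}$ raises the filtration by at most $n-2$. If $p$ had degree greater than $n-2$, its leading term would be a central element of $\Pi$ of positive degree, contrary to Theorem \ref{thm:known} (2). Hence the leading term of $f$ defines an inner derivation of $\Pi$, and it lies in $J^{0}$ by Lemma \ref{lem:graded} (2). Subtracting an element of $J^{\lambda}$ then lowers the degree of $f$, a contradiction.
\end{proof}

\section{Failure of reconstruction}
In this section $C$ is invertible, and Morita equivalences are $\bbC$-linear.

\subsection{Morita classes}
We use the following consequence of \cite{kac80} and \cite[Theorem 3.3]{cb01}.

\begin{theorem}[Kac, Crawley-Boevey]\label{thm:existence}
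    Let $\alpha\in\bbZ_{>0}^{I}$ satisfy $(\alpha,\alpha_{i})\le 0$ for all $i$. If $\lambda(\alpha)=0$, then $\Pi^{\lambda}$ has a module of dimension vector $\alpha$.
\end{theorem}

\begin{theorem}[$=$ Theorem \ref{thm:morita}]\label{thm:morita_body}
    The Lie algebras $\HH^{1}(\Pi^{\lambda})$ with $q(\lambda)\neq 0$ are all isomorphic. The corresponding algebras $\Pi^{\lambda}$ fall into infinitely many Morita classes, and some of them have no non-zero finite-dimensional module.
\end{theorem}
\begin{proof}
    The first assertion combines Theorem \ref{thm:main_body} and Proposition \ref{prop:hh}.

    Taking the trace of $\rho=\lambda$ shows that the dimension vector $\beta$ of a finite-dimensional module satisfies $\lambda(\beta)=0$. If the $\lambda_{i}$ are algebraically independent, then $q(\lambda)\neq 0$ and $\beta$ must be zero. This gives the last assertion.

    Now let $M=\bigoplus_{i}M_{i}$ be a finite-dimensional simple module of dimension vector $\beta$. The space $\Ext^{1}(M,M)$ is the middle cohomology of
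    \[\bigoplus_{i}\End(M_{i})\longrightarrow\bigoplus_{a\in\oQ}\Hom(M_{s(a)},M_{t(a)})\longrightarrow\bigoplus_{i}\End(M_{i}).\]
    The first map takes commutators with the arrows, and the second is the linearization of $\rho$. Up to signs they are transposes of each other under the trace pairings, and the first has a one-dimensional kernel. We thus recover the well-known formula
    \begin{equation}\label{eq:ext}
        \dim\Ext^{1}(M,M)=2-(\beta,\beta).
    \end{equation}

    Since $Q$ is wild, the Perron--Frobenius eigenvalue of $(n_{ij})$ exceeds $2$. Approximating its eigenvector, we find $\gamma\in\bbZ_{>0}^{I}$ with $(\gamma,\alpha_{i})<0$ for all $i$. Fix distinct vertices $j,k$, and put $\alpha\coloneqq N\gamma+\alpha_{j}$, where $N$ is a large multiple of $\gamma_{k}$. Then $\alpha$ is indivisible, $(\alpha,\alpha_{i})<0$ for all $i$, and $(\alpha,\alpha)\to-\infty$ as $N\to\infty$.

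    As $\alpha$ is not isotropic, $q$ does not vanish identically on the hyperplane $\lambda(\alpha)=0$. So we can choose $\lambda$ on it with $q(\lambda)\neq 0$ and $\ker\lambda\cap\bbZ^{I}=\bbZ\alpha$. All dimension vectors of $\Pi^{\lambda}$-modules are then multiples of $\alpha$, and the module given by Theorem \ref{thm:existence} is simple. By \eqref{eq:ext}, the minimum of $\dim\Ext^{1}(M,M)$ over the finite-dimensional simple modules is $2-(\alpha,\alpha)$. This number is a Morita invariant, and it takes infinitely many values as $N$ varies.
\end{proof}

\subsection{Actions on other moduli spaces}
The transitivity theorem of \cite{ginzburg01} and \cite{bl02} says that $L^{\mu}\to\Ext^{1}(M,M)$ is surjective for every finite-dimensional simple $\Pi^{\mu}$-module $M$. Together with Theorem \ref{thm:main_body} and Proposition \ref{prop:hh}, it gives the following.

\begin{corollary}
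    Fix $\lambda$ with $q(\lambda)\neq 0$. For every $\mu$ with $q(\mu)\neq 0$ and every dimension vector, the Lie algebra $\HH^{1}(\Pi^{\lambda})$ acts on the moduli space of simple $\Pi^{\mu}$-modules by vector fields spanning each tangent space.
\end{corollary}

This holds even when $\Pi^{\lambda}$ itself has no non-zero finite-dimensional module.

\end{document}
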